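\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm, geometry}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{proposition}{Proposition}

\newcommand{\drat}{d_{\mathrm{RAT}}}

\begin{document}

\title{A short proof of the RAT-degree bound\\ for tops-only voting rules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of \citet{Yoshimura2026}: with $n$ voters and at least three alternatives, every anonymous, unanimous, and winner-monotone tops-only voting rule can be manipulated safely by some voter who knows $\lceil n/2\rceil$ other reports.
We split the voters into two blocs of equal size and freeze the leftover voter, if there is one, at a losing report.
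The outcomes of the two blocs' votes then form a symmetric nonconstant table.
Such a table has a row that is neither constant nor the identity, and this row yields the manipulation.
The argument is self-contained and is the same for even and odd $n$.
Its last step has a converse, which also gives the exact RAT-degrees of anonymous generalized median voter schemes and voting by quotas.
\end{abstract}

\section{Introduction}

A voting rule is strategy-proof if no voter ever gains by misreporting.
By the theorem of \citet{Gibbard1973} and \citet{Satterthwaite1975}, an onto rule with three or more alternatives and unrestricted preferences has this property only if it is a dictatorship.
A voter who could gain may still hesitate, however, because the same misreport may hurt her if the others vote differently.
It is therefore natural to ask how much she must know before she can misreport without risk.

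Building on \citet{Bu2023}, \citet{Hartman2025} measure this knowledge by the degree of risk-avoiding truthfulness, or RAT-degree.
A manipulation is safe if, given the reports that the voter has seen, it may help her and cannot hurt her.
The RAT-degree is the least number of observed reports at which such a manipulation can occur.
\citet{Yoshimura2026} studies it for tops-only rules, under which a ballot names one alternative, and proves that anonymity, unanimity, and winner monotonicity limit it to $\lceil n/2\rceil$.

We give a simpler proof of this bound, with the same hypotheses and conclusion (Theorem~\ref{thm:bound}).
The only earlier proof that we know is the original one.
It compares groups of $\lceil n/2\rceil$ and $\lfloor n/2\rfloor$ voters, determines which alternatives the larger group can force, and needs a further argument when $n$ is odd.
We make the two groups equal by freezing the leftover voter.
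Unanimity may be lost in the process, but if she is frozen at a losing report, the remaining rule is not constant.
Nonconstancy turns out to be all that is needed, and the analysis of forced alternatives and the odd case both disappear.
The complete proof is Appendix~\ref{app:bound}, which uses no other result.

We also note that the last step of the proof has a converse: a safe manipulation exists exactly when the known reports eliminate some alternative without settling the outcome (Proposition~\ref{prop:criterion}).
The exact values of the RAT-degree found by \citet{Yoshimura2026} then follow by counting ballots.

Several ingredients come from earlier work.
The manipulation itself, in which a voter whose top cannot win supports her second choice and is indifferent among the rest, is the one used by \citet{Yoshimura2026}.
Changing ballots one at a time to find a pivotal voter is a classical device \citep{Barbera1983,Reny2001}, as is treating several voters as one \citep{Sen2001}.
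Our observation about symmetric tables is an elementary relative of the two-voter argument of \citet{BarberaPeleg1990}, in which a voter leaves the other either one option or all of them.
Our contribution is the reduction that lets this observation prove the bound for every $n$ at once.

More broadly, safe manipulations are instances of the dominating manipulations of \citet{Conitzer2011}.
The power to eliminate alternatives also governs obvious manipulations of tops-only rules, both by individuals \citep{ArribillagaBonifacio2024} and by groups \citep{ArribillagaBonifacioFioravanti2026}.
\citet{SinayGonen2026} apply the RAT-degree to multi-winner approval voting.

\section{Preliminaries}

\subsection{Model}

We use the model of \citet{Yoshimura2026}.
The voters are $N=\{1,\ldots,n\}$ with $n\ge2$, and the alternatives form a finite set $X$ with $|X|\ge3$.
A preference $R_i$ is a complete and transitive relation on $X$ with a unique best element, called its top.
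Ties below the top are allowed, and $P_i$ is the strict part of $R_i$.

A tops-only voting rule is a map $f:X^n\to X$, and a voter is truthful when she reports her top.
For $S\subseteq N$, the restriction of a profile $t\in X^n$ to $S$ is $t_S$.
For an alternative $x$, we write $x_S$ for the reports in which every member of $S$ names $x$.

\subsection{RAT-degree}

Suppose that voter $i$ sees the reports $t_K$ of a set $K\subseteq N\setminus\{i\}$ and knows nothing about the voters in $U=N\setminus(K\cup\{i\})$.
The following notions are due to \citet{Hartman2025}.

\begin{definition}
Let $R_i$ have top $p$.
Given $(R_i,t_K)$, a report $y\in X$ is \emph{safe} if
\[
f(y,t_K,t_U)\;R_i\;f(p,t_K,t_U)\qquad\text{for all }t_U\in X^U,
\]
and \emph{profitable} if $f(y,t_K,t_U)\,P_i\,f(p,t_K,t_U)$ for at least one $t_U\in X^U$.
A report with both properties is a \emph{safe manipulation}.
We say that $t_K$ \emph{admits} a safe manipulation if one exists for some voter $i\notin K$ and some preference $R_i$.
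\end{definition}

\begin{definition}
The \emph{RAT-degree} $\drat(f)$ is the least size of a set $K\subsetneq N$ for which some $t_K\in X^K$ admits a safe manipulation.
If there is no such set, then $\drat(f)=n$.
\end{definition}

\section{A general upper bound}

\subsection{Axioms}

The bound rests on three axioms.

\paragraph{Winner monotonicity:}
Switching a ballot to the winner does not unseat it: if $f(t)=x$, then $f(x,t_{-i})=x$ for each $i\in N$.

\paragraph{Anonymity:}
Permuting the voters' reports does not change the outcome.

\paragraph{Unanimity:}
$f(x_N)=x$ for each $x\in X$.

\subsection{The upper bound}

\begin{theorem}[{\citealp[Theorem~1]{Yoshimura2026}}]
\label{thm:bound}
Every anonymous, unanimous, and winner-monotone rule $f:X^n\to X$ satisfies
\[
\drat(f)\le\left\lceil\frac n2\right\rceil .
\]
\end{theorem}

The proof records the outcome $F(x,y)$ when one bloc of $\lfloor n/2\rfloor$ voters reports $x$, a second such bloc reports $y$, and the leftover voter, if any, is frozen.
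A row of this table describes what a member of the second bloc faces when she knows all reports outside her bloc.
If the row is constant, nothing she does matters.
If it is the identity, her top can still win.
In any other row, some alternative is out of reach while the outcome is still open, and a supporter of that alternative can safely compromise.
Symmetry guarantees a row of this third kind.
The next example displays all three kinds.

\begin{example}
\label{ex:plurality}
Let $n=5$ and $X=\{a,b,c\}$, and let $f$ be plurality with ties broken alphabetically.
The report $c$ loses at $(a,a,a,a,c)$, so we freeze voter $5$ at $c$ and put $F(x,y)=f(x,x,y,y,c)$:
\[
\begin{array}{c|ccc}
F & a & b & c\\ \hline
a & a & a & c\\
b & a & b & c\\
c & c & c & c
\end{array}
\]
Row $c$ is constant, row $b$ is the identity, and row $a$ is neither.
Indeed, once the three reports $a,a,c$ are known, $b$ cannot win.
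A voter with $b\,P_i\,c\,P_i\,a$ then obtains $a$ whenever she is truthful.
By reporting $c$ she risks nothing, and she gains if the one unknown report is $c$.
\end{example}

\section{Application}

The \emph{option set} of $t_K$ is
\[
\mathcal O(t_K)=\{f(t_K,s):s\in X^{N\setminus K}\}.
\]
The last step in the proof of Theorem~\ref{thm:bound} extends to the following test.

\begin{proposition}
\label{prop:criterion}
Let $f$ be anonymous and winner monotone, and let $K\subsetneq N$.
Then $t_K$ admits a safe manipulation if and only if $1<|\mathcal O(t_K)|<|X|$.
\end{proposition}

Both directions adapt arguments of \citet{Yoshimura2026}, from the proofs of Theorems~1 and~4 of that paper respectively.
With the equivalence in hand, the RAT-degree of the following two families can be computed without mentioning preferences.

\subsection{Generalized median voter schemes}

Order the alternatives as $x_1<\cdots<x_m$.
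Given fixed ballots $\alpha\in X^{n-1}$, the rule $f^\alpha$ of \citet{Moulin1980} selects the median of the $2n-1$ ballots $t_1,\ldots,t_n,\alpha_1,\ldots,\alpha_{n-1}$.
Let $\ell$ of the fixed ballots equal $x_1$, and let $r$ of them equal $x_m$.

\begin{corollary}[{\citealp[Theorem~2]{Yoshimura2026}}]
\label{cor:median}
$\drat(f^\alpha)=1+\min\{\ell,r\}$.
\end{corollary}

\subsection{Voting by quotas}

Let $X=2^O$, where $O$ is a finite set of at least two objects.
Given quotas $q\in\{1,\ldots,n\}^O$, the rule $f^q$ of \citet{Barbera1991} selects the set of objects $a$ that appear in at least $q_a$ reports.

\begin{corollary}[{\citealp[Theorem~3]{Yoshimura2026}}]
\label{cor:quota}
$\drat(f^q)=\min_{a\in O}\min\{q_a,n-q_a+1\}$.
\end{corollary}

\section{Discussion}

\subsection{Majority criterion and optimality}

Suppose that $f$ satisfies the three axioms and selects any alternative reported by a strict majority.
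If $|K|<\lceil n/2\rceil$, the voters outside $K$ form a strict majority, so $\mathcal O(t_K)=X$.
Proposition~\ref{prop:criterion} and Theorem~\ref{thm:bound} therefore give $\drat(f)=\lceil n/2\rceil$, which is Theorem~4 of \citet{Yoshimura2026}.
Plurality with a fixed tie-breaking order is such a rule, so the bound is attained for every $n$.

\subsection{Comparison with the existing proof}

The proof in \citet{Yoshimura2026} assumes that the bound fails and first shows that any $\lceil n/2\rceil$ reports leave either one option or all of them.
This is our Step~3 in contrapositive form.
It then does the following.
\begin{enumerate}
\item It classifies the alternatives by whether $\lceil n/2\rceil$ identical reports force them.
\item It shows that at most one alternative is not forced, by moving between the two nearly equal splits of the electorate.
\item It obtains a contradiction for even $n$.
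\item It obtains a contradiction for odd $n$ by computing the option sets of two further, mixed, lists of known reports.
\end{enumerate}
Our Steps~1 and~2 replace all four items.
For even $n$, Step~2 is close in spirit to the original argument.
The saving is that Step~1 makes this the only case, and that Step~2 is a statement about a symmetric table in which no voting axiom appears.

Both proofs use a preference with ties below the second place when $|X|\ge4$, as the domain of the theorem permits.
We make no claim about the domain of strict preferences.

\subsection{The role of anonymity}

Our proof uses anonymity only once, to exchange the two blocs, and so it establishes slightly more.
Fix a partition of $N$ into $A$, $B$, $C$ with $|A|=|B|=\lfloor n/2\rfloor$.
Suppose that $f$ is unanimous and winner monotone, that no voter's report is always selected, and that
\[
f(x_A,y_B,t_C)=f(y_A,x_B,t_C)\qquad\text{for all }x,y\in X\text{ and }t_C\in X^C.
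\]
Choose $j$ with $C\subseteq\{j\}$.
Voter $j$ loses at some profile, and Step~1 can start from that profile.
The rest of the proof is unchanged, so $\drat(f)\le\lceil n/2\rceil$ for these rules as well.

\begin{center}
\Large{\textbf{Appendix}}
\end{center}

\appendix
\numberwithin{equation}{section}

\section{Omitted Proofs}

\subsection{Proof of Theorem~\ref{thm:bound}}
\label{app:bound}

\begin{proof}
Winner monotonicity, applied to one voter at a time, gives
\begin{equation}
\label{eq:bloc}
f(t)=x\ \Longrightarrow\ f(x_S,t_{N\setminus S})=x\qquad\text{for every }S\subseteq N.
\end{equation}

\medskip\noindent\emph{Step 1: A symmetric nonconstant table.}
Take a profile whose reports are not all equal, and let $w$ be its outcome.
Some voter $j$ reports an alternative $z\ne w$ there.
Partition $N$ into $A$, $B$, $C$ with $|A|=|B|=\lfloor n/2\rfloor$ and $C\subseteq\{j\}$, and put
\[
F(x,y)=f(x_A,y_B,z_C).
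\]
Anonymity gives $F(x,y)=F(y,x)$.
Unanimity gives $F(z,z)=z$, and \eqref{eq:bloc} with $S=A\cup B$ gives $F(w,w)=w$.
Thus $F$ is symmetric and not constant.

\medskip\noindent\emph{Step 2: Some row $F(a,\cdot)$ is neither constant nor the identity.}
Suppose otherwise.
A symmetric table with constant rows is constant, so some row $F(e,\cdot)$ is the identity.
For each $b\ne e$ we have $F(b,e)=F(e,b)=b$, so row $b$ is not the identity and must be constantly $b$.
Since $|X|\ge3$, there are distinct $b,c\ne e$.
Then $b=F(b,c)=F(c,b)=c$, a contradiction.

\medskip\noindent\emph{Step 3: This row yields a safe manipulation.}
Let $K=N\setminus B$ and $t_K=(a_A,z_C)$, so that $|K|=\lceil n/2\rceil$ and $g(x)=f(t_K,x_B)$ is row $a$.
Choose $p$ with $g(p)\ne p$, and choose a value $y$ of $g$ with $y\neq g(p)$.
By \eqref{eq:bloc} with $S=B$, we have $g(y)=y$, and no profile extending $t_K$ has outcome $p$.
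In particular, $y\ne p$.

Starting from $(t_K,p_B)$, switch the members of $B$ to $y$ one at a time.
The outcome begins at $g(p)\ne y$ and ends at $y$, so the switch of some voter $i\in B$ changes the outcome to $y$.
Let $R_i$ rank $p$ first, $y$ second, and all other alternatives equal last.
Given $t_K$, her truthful report yields either $y$ or a last-ranked alternative.
In the first case, reporting $y$ also yields $y$ by winner monotonicity, and in the second she has nothing to lose.
Hence the report $y$ is safe.
It is profitable because, at her switch, it replaces a last-ranked alternative by $y$.
Therefore $\drat(f)\le|K|=\lceil n/2\rceil$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:criterion}}

\begin{proof}
Let $B=N\setminus K$ and $g(x)=f(t_K,x_B)$.
By \eqref{eq:bloc}, $\mathcal O(t_K)$ is both the range of $g$ and its set of fixed points.
If $1<|\mathcal O(t_K)|<|X|$, then $g$ is neither constant nor the identity.
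Step~3 above needs only this fact and winner monotonicity to produce a safe manipulation given $t_K$.

If $|\mathcal O(t_K)|=1$, no report is profitable.
If $\mathcal O(t_K)=X$, then $g$ is the identity.
Let $i\in B$ have top $p$, and let $y\ne p$.
As the members of $B$ switch from $p$ to $y$ one at a time, some switch moves the outcome away from $p$.
By anonymity, we may relabel $B$ so that this switch is made by $i$.
Thus $y$ is not safe for her.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:median}}

\begin{proof}
The rule is anonymous.
It is winner monotone because moving a ballot to the median does not increase the number of ballots strictly on either side.
So Proposition~\ref{prop:criterion} applies.

Let $|K|\le\min\{\ell,r\}$, and let everyone outside $K$ report $x$.
At most $|K|+(n-1-r)\le n-1$ ballots lie strictly below $x$, and at most $|K|+(n-1-\ell)\le n-1$ lie strictly above it.
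Hence $x$ is selected, and $\mathcal O(t_K)=X$.

For the other inequality, assume by symmetry that $\ell\le r$.
Then $2\ell\le n-1$ and $n\ge2$ give $\ell+1\le n-1$.
As in \citet{Yoshimura2026}, let $r$ of the voters $2,\ldots,n$ report $x_2$, let the rest of them report $x_m$, and let $K$ consist of any $\ell+1$ of these voters.
Apart from voter $1$'s report, exactly $n-1$ ballots equal $x_m$.
So $x_m$ is selected precisely when she reports it, and $|\mathcal O(t_K)|>1$.
Given $t_K$, at most $\ell+(n-|K|)=n-1$ ballots can equal $x_1$, so $x_1\notin\mathcal O(t_K)$.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:quota}}

\begin{proof}
The rule is anonymous.
It is winner monotone because switching to the selected set neither removes support from a selected object nor adds support to a rejected one.
Let $d=\min_{a}\min\{q_a,n-q_a+1\}$, and note that $d\le\lfloor(n+1)/2\rfloor\le n-1$.

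Suppose that $c_a$ of $k$ known reports contain object $a$.
This object can still be either selected or rejected exactly when
\[
c_a<q_a\quad\text{and}\quad k-c_a<n-q_a+1,
\]
in which case we call it open.
Objects are decided separately, so the option set has $2^u$ elements when $u$ objects are open.
By Proposition~\ref{prop:criterion}, a safe manipulation exists exactly when some but not all objects are open.

If $k<d$, all objects are open.
If $k=d$, take an object $a$ attaining the minimum.
Setting $c_a=k$ if $d=q_a$, and $c_a=0$ otherwise, ensures that $a$ is not open.
For another object $b$, setting $c_b=\min\{k,q_b-1\}$ leaves $b$ open, since $k\le n-1$.
\end{proof}

\end{document}
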